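\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\DeclareMathOperator{\cyc}{cyc}

\title{Higher Connectivity in Windows of Relational Events:\\ Data Structures for Counting $k$-Edge-Connected Components}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Bannister, DuBois, Eppstein and Smyth showed how to store a sequence of $m$ edges on $n$ vertices in linear space so that the connected components of any window of $w$ consecutive edges can be counted in time $O(1+\log w/\log\log m)$. We extend this theorem to $k$-edge-connected components for every fixed $k$, and to the components that have any fixed monotone property. The space remains linear for $k=1$ and is near-linear for larger $k$. The query time is no worse, and for plain component counts $w$ can be replaced by the number of vertices that the window touches. The main step is to prove that each count is a dominance sum over $2^{O(k)}m\log n$ weighted points, a bound that is tight for every fixed $k\ge2$. Preprocessing for the plain counts takes near-linear time when $k\le 2$, and $O(mn\log^{O(1)}m)$ time otherwise. We also count the vertices reachable from a fixed set, settling the undirected case of a problem left open by Bannister et al.
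\end{abstract}

\section{Introduction}

A log of messages between pairs of people defines a different graph for each interval of time. Bannister, DuBois, Eppstein and Smyth~\cite{BDES} call these graphs \emph{slices}, and asked which of their statistics can be read quickly from a small data structure. Their central result is that, for a log of $m$ edges on $n$ vertices, linear space suffices to count the connected components of a slice with $w$ edges in time $O(1+\log w/\log\log m)$. The same holds for the components that contain an edge or a cycle. Their proof expresses these counts through ranks of matroids.

A single message is enough to unite two connected components. A more robust grouping puts two vertices together when they are joined by $k$ edge-disjoint paths. The resulting \emph{$k$-edge-connected components} are known in social network analysis as lambda sets~\cite{BES}. The matroid argument does not extend to them: one edge changes a rank by at most one, but it can change the number of $2$-edge-connected components by $n-1$.

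Later work on slices tests monotone properties of the whole slice and counts small subgraphs~\cite{CM}, computes density and related parameters~\cite{CMS}, counts the large components of a vertex's neighborhood~\cite{Chen}, and answers queries about ordinary connectivity~\cite{Xie,Song,DGS}. For fixed $k$, the $k$-edge-connected components of one graph can be found in linear time~\cite{Kor}, and pairs of vertices can be tested for $k$-edge-connectivity along one sequence of updates~\cite{PSS,CDK,JS}. Such a sequence can follow a window of one length, but there are quadratically many slices. We know of no earlier data structure that counts their $k$-edge-connected components in near-linear space and polylogarithmic time, for any $k\ge2$.

Our results are as follows, where $\varepsilon>0$ is an arbitrary constant.
\begin{itemize}
\item For every $k$ and every monotone property, we count the $k$-edge-connected components of a slice that have the property, in space $2^{O(k)}m\log n\log^{1+\varepsilon}m$ (Theorem~\ref{thm:main}). This is our main result. The same space suffices to count the vertices that have $k$ edge-disjoint paths to a fixed source.
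\item For $k=1$ the space is $O(m)$, whatever the monotone property (Theorem~\ref{thm:one}). The space and query bounds of~\cite{BDES} thus apply to components that are nonplanar, are not $3$-colorable, have at least $d$ vertices, or contain members of two given groups.
\item We count the vertices reachable from a fixed set by undirected paths with no constraint on their timestamps, after $O(m\log^2m)$ preprocessing (Theorem~\ref{thm:reach}). Reachability by such non-monotonic paths is listed as open in~\cite{BDES}.
\item We count bridges and $2$-edge-connected components after near-linear preprocessing (Theorem~\ref{thm:two}).
\end{itemize}
Every query takes time $O(1+\log w/\log\log m)$. Suppose that the statistic ignores all but a constant number of copies of each edge, as the component counts of~\cite{BDES} do. Then the time improves to $O(1+\log\nu/\log\log m)$, where $\nu\le\min(2w,n)$ is the number of vertices touched by the slice. For example, a slice with polylogarithmically many participants takes constant time however long it is.

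As in~\cite{BDES}, each query is reduced to summing over the points in a quadrant of the plane. The difficulty is to show that few points are needed. We prove that, as edges are added to a graph, only $2^{O(k)}|T|$ of them affect the small cuts among a set $T$ of terminals, and that the effect of any other edge is confined to a region with few boundary edges. Applying these facts to a hierarchy of time intervals gives $2^{O(k)}m\log n$ points. The appendices give the range searching structure, and show that both the number of points and the worst-case query time are optimal for fixed $k\ge2$.

Our bounds for larger $k$ fall short of those for $k=1$ in two respects. For $k\ge2$ the space is not linear, and for $k\ge3$ the preprocessing time is not near-linear.

\section{Problem formulation}

The input $G$ is a sequence $e_0,\dots,e_{m-1}$ of undirected edges on a set $V$ of $n$ vertices, with $2\le n\le 2m$. Loops and repetitions are allowed. The slice $G_{i,j}$ has vertex set $V$ and edges $e_i,\dots,e_j$; if $i>j$ it is the edgeless graph $G_\emptyset$. We use a word RAM with $\Theta(\log m)$-bit words, and fix $0<\varepsilon\le1/2$.

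For a graph $H$ and $Y\subseteq V$, let $d_H(Y)$ be the number of edges that \emph{cross} $Y$, meaning that they have exactly one end in $Y$. Given $k\ge1$, call $Y$ a \emph{small cut} if $d_H(Y)<k$. Two vertices are \emph{$k$-connected} if no small cut separates them. The equivalence classes of this relation are the $k$-edge-connected components, which we call \emph{classes} for short.

A property $P$ of subgraphs of $G$ is \emph{monotone} if adding vertices and edges preserves it. It may depend on the identities of the vertices and edges. A class $C$ of $H$ \emph{has} $P$ if the induced graph $H[C]$ does. We write $N_{k,P}(H)$ for the number of classes that have $P$, and $N_k(H)$ for the number of all classes. We write $R_k(H)$ for the size of the class of a fixed source $s$. A set of sources is handled by identifying its members into one vertex. All of $k$, $P$ and $s$ are chosen before preprocessing.

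A statistic has \emph{multiplicity bound} $\mu\in\{1,2,\dots,\infty\}$ if it is never changed by adding an edge of which $\mu$ copies are already present. We may take $\mu=k$ for $N_k$ and $R_k$, $\mu=2$ for the number of components with a cycle, and $\mu=\infty$ for any statistic. The \emph{effective length} $w^*$ of a slice is its number of edges when at most $\mu$ copies of each are counted. Thus $w^*\le\min(w,\mu\nu^2)$.

\section{Corners}

Let $F$ be a statistic whose values are $O(\log m)$-bit integers. For $0\le a\le b<m$ define
\[
c(a,b)=F(G_{a,b})-F(G_{a+1,b})-F(G_{a,b-1})+F(G_{a+1,b-1}).
\]
If $c(a,b)\ne0$ we call $(a,b)$ a \emph{corner} of $F$, lying in \emph{row} $a$ and \emph{column} $b$, with \emph{weight} $c(a,b)$.

\begin{lemma}\label{lem:corners}
Given the $M$ corners of $F$ and their weights, we can build in time and space $O(m+M\log^{1+\varepsilon}m)$ a structure that returns $F(G_{i,j})$ in time $O(1+\log w^*/\log\log m)$. If $\sum_a|c(a,b)|=O(1)$ for every $b$, the space can be reduced to $O(m)$.
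\end{lemma}
\begin{proof}
By telescoping,
\[
F(G_{i,j})-F(G_\emptyset)=\sum_{i\le a\le b\le j}c(a,b)=\sum_{b=i}^{j}\sum_{a\le b}c(a,b)-\sum_{a<i\le b\le j}c(a,b).
\]
The first term on the right comes from an array of prefix sums. If $G_{i,b-1}$ contains $\mu$ copies of $e_b$, then $F(G_{a,b})=F(G_{a,b-1})$ for all $a\le i$, and so $c(a,b)=0$ for all $a<i$. The corners in the second term therefore occupy at most $w^*$ columns. Theorem~\ref{thm:range} in the appendix evaluates this term within the stated bounds.
\end{proof}

\section{Counting connected components by property}

For $k=1$, monotonicity can take the place of the matroids of~\cite{BDES}.

\begin{lemma}\label{lem:four}
For every monotone $P$, the statistic $N_{1,P}$ satisfies $\sum_a|c(a,b)|\le4$ for every $b$.
\end{lemma}
\begin{proof}
Let $e_b=uv$. For $a\le b$ let $\chi_1(a),\dots,\chi_4(a)$ be the indicators of these statements:
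\begin{enumerate}
\item the component of $u$ in $G_{a,b}$ has $P$;
\item the component of $u$ in $G_{a,b-1}$ has $P$;
\item the component of $v$ in $G_{a,b-1}$ has $P$;
\item $u$ and $v$ share a component of $G_{a,b-1}$, and it has $P$.
\end{enumerate}
Set all four to zero at $a=b+1$. Then
\[
N_{1,P}(G_{a,b})-N_{1,P}(G_{a,b-1})=\chi_1(a)-\chi_2(a)-\chi_3(a)+\chi_4(a),
\]
and $c(a,b)$ is the difference between the values of this expression at $a$ and $a+1$. Each indicator is nonincreasing in $a$, so it contributes $\pm1$ to at most one row.
\end{proof}

Call $P$ \emph{additive} if each vertex and edge carries $O(1)$ integers of $O(\log m)$ bits, and $P$ can be decided for a connected subgraph in constant time from their sums. Examples are having at least $d$ vertices and having at least $d$ independent cycles, for any $d$.

To compute these sums we maintain the \emph{merge forest} of $G_{0,b}$. Its leaves are the vertices, with label $\infty$. Whenever $e_a$ joins two components of $G_{a+1,b}$, their union is a node with label $a$ and with those components as its children. The component of $v$ in $G_{a,b}$ is then the highest ancestor of $v$ whose label is at least $a$. The following lemma adapts the mergeable trees of Georgiadis et al.~\cite{GKSTW}.

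\begin{lemma}\label{lem:forest}
We can maintain the merge forest for $b=0,\dots,m-1$ in $O(m\log^2m)$ total time, so that the component of any vertex in any $G_{a,b}$, and its sums, can be found in $O(\log m)$ amortized time.
\end{lemma}
\begin{proof}
We may assume that only vertices carry numbers: move those of $e_b$ to a new vertex, attached to an end of $e_b$ by an edge with label $b+\frac12$. We store the forest in dynamic trees~\cite{ST,GKSTW}. These support links, cuts, nearest common ancestors, addition along a path, and ancestor searches by label, each in $O(\log m)$ amortized time.

To insert an edge $uv$ with $u\ne v$, let $z$ be the nearest common ancestor of $u$ and $v$. Consider the two paths of proper ancestors of $u$ and $v$ that lie strictly below $z$, or the whole paths if there is no $z$. Create a node with children $u$ and $v$, and above it merge the two paths by label, each node keeping its child off the path. The top of the result replaces $z$. The merged path consists of \emph{runs} taken alternately from the two old paths. All nodes of a run gain the same leaves, so each run is found, moved and updated with $O(1)$ tree operations.

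It remains to count the runs. Let $x_1,x_2,\dots$ be their lowest nodes, from the bottom up, and let $\sigma_t$ be the number of leaves below $x_t$ before the merge. The node $x_t$ gains at least $\sigma_{t-1}$ leaves. Hence for each odd $t$, either $x_{t+1}$ or $x_{t+2}$ grows by a factor of at least $3/2$, or $\sigma_{t+2}>4\sigma_t$. Since $\sigma_1\le\sigma_3\le\cdots$, the last case occurs $O(\log m)$ times per merge. Only $O(m)$ nodes are ever created and none loses leaves, so the other cases occur $O(m\log m)$ times in total.
\end{proof}

\begin{theorem}\label{thm:one}
For every monotone $P$, the number of connected components of $G_{i,j}$ that have $P$ can be found in time $O(1+\log w^*/\log\log m)$ using $O(m)$ space. Preprocessing takes polynomial time and $O(m\log m)$ tests of $P$. If $P$ is additive, it takes time $O(m\log^2m)$.
\end{theorem}
\begin{proof}
For each $b$, use binary search to find where each of the four indicators of Lemma~\ref{lem:four} changes, and then apply Lemma~\ref{lem:corners}. For additive $P$, Lemma~\ref{lem:forest} performs each step of these searches in $O(\log m)$ amortized time.
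\end{proof}

\section{Determining reachability}

The size of the component of $s$ can have many corners in one column, but their total number is still linear.

\begin{theorem}\label{thm:reach}
The number of vertices reachable from $s$ in $G_{i,j}$ can be found in time $O(1+\log\nu/\log\log m)$, using $O(m\log^{1+\varepsilon}m)$ space and $O(m\log^2m)$ preprocessing time.
\end{theorem}
\begin{proof}
Let $e_b=uv$. Let $p$ be the largest $a\le b$ for which $u$ is connected to $s$ in $G_{a,b-1}$, or $-1$ if there is none. Define $q$ likewise for $v$, and assume $q\le p$. Then $R_1(G_{a,b})-R_1(G_{a,b-1})$ is the size of the component of $v$ in $G_{a,b-1}$ if $q<a\le p$, and is zero otherwise.

So if $(a,b)$ is a corner with $a\notin\{p,q\}$, then $q<a<p$ and $a$ labels an ancestor of $v$ in the merge forest of $G_{0,b-1}$. For every such ancestor, $e_a$ is connected to $s$ in $G_{a,b}$ but not in $G_{a,b-1}$. For a given $a$ this happens for at most one $b$, so there are at most $3m$ corners. Using Lemma~\ref{lem:forest}, we find $p$ and $q$ by binary search and visit these ancestors to compute the weights. Lemma~\ref{lem:corners} completes the proof.
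\end{proof}

\section{Cut profiles}

We now develop the tools for general $k$. The \emph{profile} of a graph $H$ on a set $T$ of \emph{terminals} is the function that maps each $A\subseteq T$ to
\[
\min\bigl(k,\ \min\{d_H(Y): Y\cap T=A\}\bigr).
\]
Chalermsook et al.~\cite{CDK}, building on Chuzhoy~\cite{Chu}, split a graph into well-linked pieces in order to find a small graph with the same profile. Our first lemma uses their splitting rule, applied backwards in time to a changing graph.

\begin{lemma}\label{lem:chain}
As edges are added to a graph, its profile on $T$ changes at most $2^{O(k)}|T|$ times.
\end{lemma}
\begin{proof}
We may assume that $T\neq\emptyset$ and that the graphs $H_0\subset H_1\subset\dots\subset H_\ell$ differ by one edge at a time. We maintain a partition of the vertices into \emph{pieces}, and \emph{tokens} placed on the vertices. Let $\tau(Q)$ be the number of tokens on a set $Q$. A piece is \emph{heavy} if it has at least $2k$ tokens, and \emph{light} otherwise. Initially there is one piece, and there are $k$ tokens on each terminal.

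We perform stages $t=\ell,\ell-1,\dots,0$. In stage $t$, suppose that a heavy piece has a bipartition $Q_1,Q_2$ whose sides are joined by $h$ edges of $H_t$, where
\begin{equation}\label{eq:split}
h<\min(k,\tau(Q_1),\tau(Q_2)).
\end{equation}
Then we split the piece, \emph{mark} these $h$ edges, and add a token at each end of each of them. The stage ends when no split is possible. At all times, every edge of the current graph between different pieces is marked and has its own token at each end.

Consider the potential $\sum_Q\max(0,\tau(Q)-2k+1)$, summed over pieces. If a split makes two heavy pieces, the potential changes by $2h-2k+1<0$. Otherwise it also decreases, because by~\eqref{eq:split} each new piece has fewer tokens than the old one. So there are at most $k|T|$ splits, $k^2|T|$ marked edges, and $k|T|+1$ light pieces.

Once formed, a light piece $Q$ keeps its vertices and tokens. Its \emph{inner profile} at time $t$ is the profile of $H_t[Q]$ on its vertices that carry tokens. This has at most $2^{2k-1}$ values, each nondecreasing in $t$, so it changes at most $k2^{2k-1}$ times.

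It follows that all but $2^{O(k)}|T|$ of the steps $H_t=H_{t-1}+e$ satisfy three conditions: stage $t-1$ makes no split, $e$ is unmarked, and no inner profile changes. We show that such a step preserves the profile on $T$. Given a small cut $Y$ of $H_{t-1}$, it suffices to find $Y'$ with $Y'\cap T=Y\cap T$ and $d_{H_t}(Y')\le d_{H_{t-1}}(Y)$. Since $e$ is unmarked, it lies within one piece $Q$ of stage $t-1$.

If $Q$ is light, replace $Y\cap Q$ by a subset of $Q$ that contains the same token-carrying vertices and is crossed by the fewest edges of $H_t[Q]$. The inner profile is unchanged, so this does not increase the number of crossing edges inside $Q$. Terminals and edges leaving $Q$ are unaffected.

If $Q$ is heavy, let $h<k$ be the number of edges of $H_{t-1}$ between $Q\cap Y$ and $Q\setminus Y$. No split is possible, so one of these two sets, possibly empty, has at most $h$ tokens. It thus contains no terminal and sends at most $h$ edges to other pieces. Moving it to the other side of the cut removes $h$ crossing edges and adds at most $h$. Afterwards $Q$ lies on one side, so $e$ does not cross.
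\end{proof}

An edge that preserves the profile may still merge many classes. We next show that it does so within one region that has a small boundary, whatever edges are later added between terminals. We use the bound on important cuts, a notion due to Marx~\cite{Marx}, in the following form~\cite[Theorem~8.11]{Cyg}. Fix $T\ne\emptyset$, a vertex $x\notin T$ and an integer $p\ge0$, and consider the sets $Z$ with $x\in Z\subseteq V\setminus T$, $H[Z]$ connected, and $d_H(Z)\le p$. Those that are maximal under inclusion are sides of important cuts, and there are at most $4^p$ of them.

\begin{lemma}\label{lem:local}
Suppose that $H$ and $H+e$ have the same profile on $T\ne\emptyset$. Then there is a set $U\subseteq V\setminus T$ with $d_{H+e}(U)\le2^{O(k)}$ such that, for every set $X$ of additional edges between terminals, the classes of $H+X$ and of $H+X+e$ induce the same partition of $V\setminus U$.
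\end{lemma}
\begin{proof}
Write $d=d_H$. Let $U$ be the union of all $Z\subseteq V\setminus T$ such that $H[Z]$ is connected, $Z$ contains an end of $e$, and $d(Z)\le2k-2$. It is the union of at most $2\cdot4^{2k-2}$ such sets, which gives the bound on $d_{H+e}(U)$.

Let $x$ and $y$ be $k$-connected in $H+X+e$ but not in $H+X$. We must show that one of them is in $U$. By their choice,
\begin{equation}\label{eq:cross}
\text{$e$ crosses every small cut of $H+X$ that separates $x$ from $y$.}
\end{equation}
Let $Y$ be such a cut, with $x\in Y$. Call a set \emph{admissible} if it contains the same terminals as $Y$. All admissible sets are crossed by the same edges of $X$, so every admissible set $W$ with $d(W)\le d(Y)$ is a small cut of $H+X$.

Since $d(Y)<k$ and the profiles agree, some admissible set $Y_0$ that minimizes $d$ is not crossed by $e$. By~\eqref{eq:cross} it does not separate $x$ from $y$. We may assume $x,y\notin Y_0$, since otherwise we can complement $Y$ and $Y_0$ and exchange $x$ with $y$. The set $Y\cap Y_0$ is admissible, so submodularity gives
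\[
d(Y\cup Y_0)\le d(Y)+d(Y_0)-d(Y\cap Y_0)\le d(Y).
\]

Let $Z$ be the connected component of $x$ in $H[Y\setminus Y_0]$, and let $Z'$ be the rest of $Y\setminus Y_0$. Neither contains a terminal, and
\[
d(Z)\le d(Y\setminus Y_0)\le d(Y)+d(Y_0)\le 2k-2.
\]
No edge of $H$ joins $Z$ to $Z'$, so
\[
d(Y_0\cup Z)+d(Y_0\cup Z')=d(Y\cup Y_0)+d(Y_0).
\]
As $d(Y_0\cup Z')\ge d(Y_0)$, we obtain $d(Y_0\cup Z)\le d(Y)$. Thus $Y_0\cup Z$ is a small cut of $H+X$ that separates $x$ from $y$, and $e$ crosses it by~\eqref{eq:cross}. But $e$ does not cross $Y_0$, so $Z$ contains an end of $e$. Therefore $x\in Z\subseteq U$.
\end{proof}

Given $U$, call a class \emph{mixed} if it meets both $U$ and $V\setminus U$.

\begin{lemma}\label{lem:mixed}
A graph $L$ has at most $d_L(U)$ mixed classes.
\end{lemma}
\begin{proof}
Suppose that there are $p\ge1$ of them. Starting from the single region $V$, repeatedly divide a region that contains two mixed classes along a small cut separating them. Small cuts do not divide classes, so we end with $p$ regions that each contain one mixed class. At most $(k-1)(p-1)$ edges join different regions. For each region $Q$, both $Q\cap U$ and $Q\setminus U$ divide its mixed class, so each is crossed by at least $k$ edges. Summing gives $2kp\le2(k-1)(p-1)+2d_L(U)$, and hence $p\le d_L(U)$.
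\end{proof}

\section{Counting $k$-edge-connected components}

In this section $F$ is either $R_k$ or $N_{k,P}$ for a monotone property $P$. The constants do not depend on $P$.

\begin{lemma}\label{lem:few}
Suppose that $H$ and $H+e$ have the same profile on $T$, where $s\in T$. Let $X_0\subseteq X_1\subseteq\cdots$ be sets of additional edges between terminals, and put $L_t=H+X_t$ and $L'_t=L_t+e$. Then $F(L'_t)-F(L_t)$ changes at most $2^{O(k)}$ times as $t$ increases.
\end{lemma}
\begin{proof}
Take $U$ from Lemma~\ref{lem:local}, let $\beta=d_{H+e}(U)$, and let $u$ be an end of $e$. Let $\Gamma$ be the set of vertices outside $U$ with a neighbor in $U$ in $H+e$, so that $|\Gamma|\le\beta$.

Consider either of the two sequences, say $L_t$. The edges incident to $U$ do not depend on $t$. Hence whether two vertices of $U$ are $k$-connected depends only on the profile of $L_t-U$ on $\Gamma$. By Lemma~\ref{lem:chain}, the partition of $U$ induced by the classes changes at most $2^{O(k)}\beta$ times. While this partition is constant, the set of its parts that lie in mixed classes can only grow, and it has at most $\beta$ members by Lemma~\ref{lem:mixed}. Also, once the class of $u$ meets $U$ it continues to do so. We can therefore divide the values of $t$ into $2^{O(k)}$ intervals on which the following are constant for both sequences:
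\begin{itemize}
\item the partition of $U$;
\item the set of its parts that lie in mixed classes;
\item whether the class of $u$ meets $U$.
\end{itemize}
We show that the difference changes at most $2(\beta+1)$ times within one interval.

Let $F=N_{k,P}$. The classes contained in $U$ and their induced graphs are fixed in each sequence, so they contribute a constant. By Lemma~\ref{lem:local}, the other classes form pairs $C\subseteq C'$, with $C$ a class of $L_t$, $C'$ a class of $L'_t$, and $C\setminus U=C'\setminus U$. If $C'$ avoids $U\cup\{u\}$, the two induced graphs are equal and the pair contributes zero.

At the start of the interval, choose one vertex outside $U$ from each remaining pair. There are at most $\beta+1$ chosen vertices. By the three conditions above, they represent exactly the remaining pairs, one each, throughout the interval. In each sequence the graph induced by the class of a chosen vertex only grows, so it acquires $P$ at most once. This proves the claim for $N_{k,P}$.

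Let $F=R_k$. Since $s\notin U$, vertices outside $U$ contribute equally to $F(L_t)$ and $F(L'_t)$. In each sequence, the intersection of $U$ with the class of $s$ changes at most once during the interval, from the empty set to a part of the fixed partition.
\end{proof}

\begin{lemma}\label{lem:count}
The statistic $F$ has at most $2^{O(k)}m\log n$ corners.
\end{lemma}
\begin{proof}
We arrange the columns in a binary tree whose nodes are intervals. Cut them into blocks of $n$ and build a balanced tree on each block. For each suffix of two or more blocks, add a node whose children are its first block and the remaining suffix. For a node $J$, let $T_J$ consist of $s$ and the ends of the edges $e_b$ with $b\in J$. Each of the $O(\log n)$ levels within the blocks contributes $O(m)$ to $\sum_J|T_J|$. The suffix nodes also contribute $O(m)$, since there are at most $m/n$ of them. Thus $\sum_J|T_J|=O(m\log n)$.

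Call a row $a<l$ \emph{critical} for $J=[l,r]$ if $G_{a+1,l-1}$ and $G_{a,l-1}$ have different profiles on $T_J$. Decreasing $a$ adds edges, so by Lemma~\ref{lem:chain} at most $2^{O(k)}|T_J|$ rows are critical for $J$. If $a<l$ is not critical for $J$, apply Lemma~\ref{lem:few} with $H=G_{a+1,l-1}$, $e=e_a$, and $X_t$ the first $t$ edges of $J$. It shows that $F(G_{a,b})-F(G_{a+1,b})$ changes $2^{O(k)}$ times as $b$ runs from $l-1$ to $r$. In other words, row $a$ has at most $2^{O(k)}$ corners in the columns of $J$.

Now fix $a$, and partition the columns greater than $a$ into $O(\log n)$ nodes. While the partition contains a nonleaf node for which $a$ is critical, replace that node by its children. If $a$ is critical for $\kappa_a$ nodes in all, the final partition has $O(\log n)+\kappa_a$ nodes, each containing at most $2^{O(k)}$ corners of row $a$. The only other possible corner in the row is $(a,a)$. Since $\sum_a\kappa_a\le2^{O(k)}\sum_J|T_J|$, summing over $a$ proves the lemma.
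\end{proof}

The corners can always be found by evaluating $F$ on every slice. For $N_k$ and $R_k$ we do better using two known algorithms, both for fixed $k$. First, the classes of a graph can be found in linear time~\cite{Kor}. Second, given a graph and terminals $T$, a graph with $O(|T|)$ edges and the same profile on $T$ can be found in randomized near-linear time~\cite[Theorem~1.1]{CDK}.

\begin{lemma}\label{lem:pre}
For fixed $k$, we can precompute the corners of $N_k$ and $R_k$ in time $O(mn\log^{O(1)}m)$, with high probability.
\end{lemma}
\begin{proof}
We use sparse certificates~\cite{NI} in the manner of~\cite{CMcS}. Weight each edge by its index. Let $E_{-1}=\emptyset$, and let $E_b$ be the union of $k$ maximum spanning forests removed successively from $E_{b-1}+e_b$. Then $|E_b|\le kn$. By induction on $b$, the edges of $E_b$ with index at least $a$ give every set $Y$ the same value of $\min(k,d(Y))$ as $G_{a,b}$ does. So it suffices, for each $b$, to find which classes merge at each step when $E_b$ is inserted in decreasing order. This gives the step function $a\mapsto F(G_{a,b})$, and comparing consecutive values of $b$ gives the corners.

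We recurse on intervals $I$ of the insertion order. A call receives a set $W$ with one vertex from each class that exists before $I$ and is merged during $I$. It also receives a graph with the same profile as the graph before $I$, on the terminals consisting of $W$ and the ends of the edges of $I$. It reduces this graph to $O(|W|+|I|)$ edges, and computes the classes after adding the first half of $I$ and after adding all of $I$. These determine the inputs for the two halves or, if $|I|=1$, the merges.

The size of $W$ is at most twice the decrease in the number of classes during $I$. Hence each level of the recursion has total size $O(n)$ for each $b$. To keep the error probability polynomially small in $m$, we perform all reductions of one level, for all $b$, as a single reduction of a disjoint union.
\end{proof}

\begin{theorem}\label{thm:main}
For every $k\ge1$ and every monotone property $P$, the number of $k$-edge-connected components of $G_{i,j}$ that have $P$ can be found in time $O(1+\log w^*/\log\log m)$ using $2^{O(k)}m\log n\log^{1+\varepsilon}m$ space. The same bounds hold for the number of vertices that are $k$-connected to $s$. Preprocessing takes polynomial time if $P$ can be tested in polynomial time. For $N_k$ and $R_k$ with $k$ fixed, the query time is $O(1+\log\nu/\log\log m)$ and randomized preprocessing takes time $O(mn\log^{O(1)}m)$.
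\end{theorem}
\begin{proof}
Combine Lemmas~\ref{lem:corners}, \ref{lem:count} and~\ref{lem:pre}. For $N_k$ and $R_k$ we have $w^*\le k\nu^2$.
\end{proof}

\section{Counting bridges}

Let $\cyc(H)$ be the number of edges of $H$ that lie on cycles. The other edges are bridges, and $N_2$ equals $N_1$ plus the number of bridges. The number of edges in a slice has corners only at the points $(a,a)$, so Lemma~\ref{lem:count} shows that $\cyc$ has $O(m\log n)$ corners. We find them using Eppstein's recursion for offline spanning forests~\cite{Epp}, and use the bound on their number to bound the running time.

Let $\Phi_b$ be the maximum spanning forest of $G_{0,b}$, with indices as weights. For an edge $x$, let its \emph{value} $\gamma_b(x)$ be the largest $a$ such that $x$ lies on a cycle of $G_{a,b}$, or $-1$ if there is none. The edges of $\Phi_b$ with index at least $a$ form a spanning forest of $G_{a,b}$. This has two consequences.
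\begin{enumerate}
\item[(i)] The value of $x\in\Phi_b$ is the largest index of a nonforest edge whose fundamental cycle contains $x$, or $-1$ if there is none.
\item[(ii)] If $e_b$ closes a cycle with $\Phi_{b-1}$ whose least index is $f$, then step $b$ raises every value less than $f$ on this cycle to $f$. No other value changes.
\end{enumerate}
For the statistic $\cyc$, the weight $c(a,b)$ is the change at step $b$ in the number of edges with value $a$. By (ii), if any edge loses the value $a\ge0$ at step $b$, then $(a,b)$ is a corner.

\begin{lemma}\label{lem:cyc}
We can precompute the corners of $\cyc$ in time $O(m\log^2m)$.
\end{lemma}
\begin{proof}
We recursively halve the interval of columns. For $J=[l,r]$, the terminals are the ends of $e_l,\dots,e_r$. Repeatedly remove nonterminals of degree at most one from $\Phi_{l-1}$. Divide what remains, at terminals and branch vertices, into $O(|J|)$ paths. These paths and the edges $e_l,\dots,e_r$ are the \emph{segments} of $J$. We represent each segment by one edge, weighted by its least index.

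For $l-1\le b\le r$, let $\gamma_b(g)$ be the value of segment $g$ in the graph of segments that have arrived by step $b$. Every cycle closed during $J$ is a union of segments. So by (ii), edges on no segment keep their values during $J$, while an edge $x$ on $g$ has
\[
\gamma_b(x)=\max(\gamma_{l-1}(x),\gamma_b(g)).
\]
For one $b$, all $\gamma_b(g)$ can be computed from (i) in time $O(|J|\log m)$ with dynamic trees.

The call for $J$ receives its segments and a list of \emph{records}, sorted by value. There is a record $(g,a)$ whenever $a<\gamma_r(g)$ and some edge on $g$ has value $a$ at step $l-1$. It stores the number of these edges. The records thus describe exactly the edges whose values change during $J$. When $l=r$ they give the corners of that column.

To prepare the call for a half $[l',r']$ of $J$, first raise the value of each record to at least $\gamma_{l'-1}(g)$. Then take the maximum spanning forest of the segments that have arrived by step $l'-1$, and prune and compress it to obtain the new segments. Discard records that lie on no new segment or do not change during $[l',r']$, and combine duplicates. The raised records of one segment combine into one, so only $O(|J|)$ records need to be sorted again. The time is $O(|J|\log m)$ plus the number of records.

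Each segment has at most one record of value $-1$. By (i), the edges of $\Phi_{l-1}$ with value $a\ge0$ lie on the forest path between the ends of $e_a$, and every edge of that path has value at least $a$. If a segment $g$ with a record $(g,a)$ lies wholly on this path, then $a$ is the least value on $g$. This accounts for at most one record per segment. At most two segments lie partly on the path. Finally, if $a$ occurs in a record, then row $a$ has a corner in $J$. So the number of records is at most $O(|J|)$ plus twice the number of corners in $J$. Each of the $O(\log m)$ levels therefore takes time $O(m\log m)$.
\end{proof}

\begin{theorem}\label{thm:two}
The numbers of bridges and of $2$-edge-connected components of $G_{i,j}$ can be found in time $O(1+\log\nu/\log\log m)$, using $O(m\log n\log^{1+\varepsilon}m)$ space and $O(m\log^{2+\varepsilon}m)$ deterministic preprocessing time.
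\end{theorem}
\begin{proof}
Both statistics have multiplicity bound two, and both are linear combinations of $\cyc$, $N_1$ and the number of edges. We obtain their corners from Lemma~\ref{lem:cyc} and the proof of Theorem~\ref{thm:one}, and apply Lemma~\ref{lem:corners}.
\end{proof}

\section{Conclusions}

The reduction from slice statistics to dominance queries does not depend on matroid structure. It holds at every fixed level of edge connectivity and for every monotone property of the components.

The main remaining question is whether the corners can be found in near-linear time for $k\ge3$. We also do not know whether the dependence on $k$ can be made polynomial, or whether a structure that does not store the corners explicitly can achieve linear space for $k\ge2$. Our arguments do not address vertex connectivity or directed reachability.

\appendix
\section{Adaptive dominance sums}

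Range counting in a time that depends on the number of points in the range was developed by Chan and Wilkinson~\cite{CW} and Nekrich~\cite{Nek}. We use their approach to obtain the weighted version needed for Lemma~\ref{lem:corners}.

Let $B=\max(2,\lceil\log^\varepsilon m\rceil)$. We use three standard structures.
\begin{itemize}
\item A fusion tree finds predecessors among $\ell$ integers in linear space and time $O(1+\log_B\ell)$~\cite{FW}.
\item A $B$-ary wavelet tree stores $\ell$ integers from a range of size $\sigma\ge B$ in $O(\ell\log\sigma)$ bits, plus shared tables of size $o(m)$. It counts the entries below a given value in a given prefix in time $O(\log_B\sigma)$~\cite{JMS,BHMM}.
\item Range minimum queries list the entries below a given value in a subarray, in linear space and constant time per entry listed~\cite{GBT}.
\end{itemize}

\begin{theorem}\label{thm:range}
Suppose that we have $M$ distinct integer points $(a,b)$ with $0\le a\le b<m$ and with $O(\log m)$-bit integer weights. With space and preprocessing time $O(m+M\log^{1+\varepsilon}m)$, we can find the total weight of the points with $a<i\le b\le j$ in time $O(1+\log(h+1)/\log\log m)$, where $h$ is the number of columns containing such points. If the absolute weights in each column sum to $O(1)$, space $O(m)$ suffices.
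\end{theorem}
\begin{proof}
Discard the points with $a=b$. Each other point is \emph{born} at time $a+1$, \emph{dies} at time $b+1$, and is \emph{live} in between. A query asks for the weight that is live at time $i$ in columns at most $j$. We regard each birth or death as an \emph{event} that adds a signed weight to a column. Sort the events by time, and store for each $i$ the number of events up to time $i$.

We use scales $\rho=B^{2^t}$ for $t=0,1,\dots$, stopping when $\rho$ exceeds the number of events. At scale $\rho$, start a new \emph{epoch} after every $\rho$ events. The \emph{list} of an epoch begins with one entry for each of the first $2\rho$ columns that have live points at its start, giving the live weight of that column. The events of the epoch follow. The \emph{cutoff} of the epoch is the last of those $2\rho$ columns, or $\infty$ if there are fewer. Each list has $O(\rho)$ entries, and the lists of one scale have $O(M)$ entries in total.

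For a query, consider the epoch containing time $i$. If $j$ is at most its cutoff, the answer is the total weight in columns at most $j$ within a known prefix of its list. Otherwise at least $\rho$ of the $2\rho$ columns still have live points, so $h\ge\rho$. We try the scales in increasing order and use the first for which $j$ is at most the cutoff. It has $\rho\le\max(B,h^2)$, so it suffices to finish in time $O(\log_B\rho)=O(2^t)$.

For general weights, store the columns of each list in a fusion tree. Over these columns build a $B$-ary tree in which each node stores the prefix sums of its children's weights. Path copying keeps one version for each prefix of the list, at a cost of $O(B2^t)$ per entry. A query takes time $O(2^t)$. Summing over scales gives space and construction time $O(m+M\log^{1+\varepsilon}m)$.

For bounded columns, first split all points and entries into $O(1)$ copies of weight $\pm1$. Keep only every $2^t$-th distinct column of a list in its fusion tree. Encode each entry by its sign and the number of kept columns smaller than its own, and store the encoded list in a wavelet tree. This gives, in time $O(2^t)$, the live weight up to the last kept column $j'\le j$, where $j'=-1$ if there is none.

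The remaining live points lie in fewer than $2^t$ columns. They are the points with $a<i$ and $\max(i,j'+1)\le b\le j$. We list them in time $O(2^t)$ using one range minimum structure on all points, sorted by column. Scale $t$ uses $O(M/2^t+1)$ words for fusion trees and epoch headers, and $O(M2^t\log B)$ bits for wavelet trees. Both sums over $t$ come to $O(m)$ words.
\end{proof}

\section{Lower bounds}

The weights $c(a,b)$ are determined by the statistic through inclusion--exclusion. Any weighted point set that represents the statistic as a dominance sum must therefore contain every corner. We show that the logarithmic factor in Lemma~\ref{lem:count} is necessary as soon as $k\ge2$.

\begin{theorem}
For every fixed $k\ge2$, there are inputs with arbitrarily large $n$ on which $N_k$ has $\Omega(m\log n)$ corners.
\end{theorem}
\begin{proof}
Let $q=2^\ell$. Form a complete binary tree whose nodes at depth $t$ are the residue classes modulo $2^t$ of $\{0,\dots,q-1\}$, ordered by inclusion. Give each tree edge $k-1$ copies, and add vertices $z_0,\dots,z_{q-1}$. The edge sequence has three parts: an edge from leaf $p$ to $z_p$ for each $p$ in increasing order, then the tree edges, and then an edge from $z_p$ to the root for each $p$ in increasing order. Both $m$ and $n$ are $\Theta(q)$.

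For $i\le j$, consider the slice from the first edge at $z_i$ to the second edge at $z_j$. The vertex $z_p$ has degree two if $i\le p\le j$, and degree one otherwise. A nonroot node that meets $[i,j]$ has $k$ edge-disjoint paths to its parent, so it belongs to the class of the root. For a node that misses $[i,j]$, its subtree and the attached vertices $z_p$ form a small cut. The same holds for its descendants, so the node is a class by itself. Each $z_p$ is a class by itself unless $k=2$ and $i\le p\le j$, in which case it belongs to the class of the root.

Thus $N_k$ is an affine function of $i$ and $j$, minus the number of nonroot nodes that meet $[i,j]$. For $j\ge i+2$, the weight $c$ at this slice is therefore the number of nonroot nodes that contain $i$ and $j$ and nothing between them. This is one whenever $j-i=2^t$ with $1\le t<\ell$, which gives at least $(\ell-1)q/2$ corners. Concatenating copies of the sequence gives the same bound for larger $m$.
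\end{proof}

\begin{theorem}
For every fixed $k$, a cell probe structure that uses $O(m\log^{O(1)}m)$ words of $O(\log m)$ bits and returns $N_k(G_{i,j})$ needs $\Omega(\log m/\log\log m)$ query time in the worst case.
\end{theorem}
\begin{proof}
For $k=1$ this is proved in~\cite[Appendix~C]{BDES}, by a reduction from the range counting bound of P\u{a}tra\c{s}cu~\cite{Pat}. Replacing each edge by $k$ consecutive copies turns the connected components of each original slice into the $k$-edge-connected components of the corresponding new slice.
\end{proof}

\end{document}
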